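\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bq}{{\bf q}}
\newcommand{\be}{{\bf e}}
\newcommand{\bff}{{\bf f}}
\newcommand{\Id}{{\bf I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the Hamiltonian Structure and Complete Integrability of the
Symmetric Discrete Vector Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The symmetric discretization of the vector nonlinear Schr\"odinger (NLS)
equation is considered for any number $N$ of components. For $N\ge2$ it is
shown to have no local Hamiltonian structure. It is nevertheless Hamiltonian
with respect to an explicit bracket on the observables that are invariant under
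rotations of $\mathbb{C}^N=\mathbb{R}^{2N}$. With this bracket the system is
proved to be Liouville integrable, both with fixed ends and on a twisted
periodic lattice. Almost every solution with fixed ends, or with spatial period
at least $2N+2$, is shown to be quasi-periodic in time.
\end{abstract}

\section{Introduction}

A nonlinear lattice can be integrable in two senses. It may have a linear
operator pair, which gives access to solitons and to the inverse scattering
transform (IST). It may also be a Hamiltonian system with a complete set of
independent conserved quantities in involution, as required by Liouville.
The integrable discrete NLS equation (IDNLS) of Ablowitz and Ladik \cite{AL},
\begin{equation*}
 i\frac{dq_n}{dt}=\frac1{h^2}(q_{n-1}-2q_n+q_{n+1})+|q_n|^2(q_{n-1}+q_{n+1}),
\end{equation*}
is integrable in both senses. In this paper we establish the second kind of
integrability for its vector extension.

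In 1974, Manakov \cite{Ma} solved the vector NLS equation by IST. In 1998,
Ablowitz, Ohta and Trubatch \cite{AOT} studied its discretization
\begin{equation}
 i\frac{d\bq_n}{dt}=\frac1{h^2}(\bq_{n-1}-2\bq_n+\bq_{n+1})
   +\|\bq_n\|^2(\bq_{n-1}+\bq_{n+1}),\qquad \bq_n\in\mathbb{C}^N,
 \label{sym}
\end{equation}
which they called the symmetric system. They obtained a restricted family of
multi-solitons, observed elastic collisions numerically outside that family,
and left the integrability of \eqref{sym} open.

Integrability in the first sense is now well understood. Tsuchida, Ujino and
Wadati \cite{TUW} obtained \eqref{sym} as a reduction of a matrix
Ablowitz--Ladik lattice. The IST and general solitons are treated in
\cite{TUW,APT,Ts}, and the collisions of solitons and breathers for $N=2$ in
\cite{APT2,COP,LCP}. Less is known about the second sense. Hamiltonian
structures have been found for the unreduced matrix lattices \cite{GI,CW}, but
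a bracket need not restrict to a reduction. Adler \cite{Ad} gave symplectic
operators for related lattices on a sphere. To our knowledge, no Poisson
bracket and no proof of Liouville integrability have been given for
\eqref{sym} with $N\ge2$.

To state the results, put $\tau=t/h^2$ and $\bq_n=h^{-1}i^ne^{2i\tau}u_n$, and
regard $u_n$ as an element of the Euclidean space $V=\mathbb{R}^{2N}$. Then
\eqref{sym} becomes the vector modified Volterra lattice \cite{Ts,AP}
\begin{equation}
 \dot u_n=\rho_n(u_{n+1}-u_{n-1}),\qquad \rho_n=1+|u_n|^2, \label{real}
\end{equation}
where the dot denotes $d/d\tau$. Besides the infinite lattice we consider two
lattices of $L$ sites:

\begin{trivlist}
\item Fixed ends: $u_0=u_{L+1}=0$. We take $L\ge2N-1$. This loses nothing,
because the solution stays in the span of its initial vectors, so that on a
shorter lattice $N$ may be replaced by $\lceil L/2\rceil$.

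\item Ring: $u_{n+L}=ku_n$, where $L\ge3$ and the twist $k\in SO(2N)$ is
constant in time. The periodic condition $\bq_{n+L}=\bq_n$ is the case
$k=i^{-L}$.
\end{trivlist}

An {\em observable} is a smooth function of finitely many $u_n$, and of $k$ on
the ring, that is invariant under $u_n\to Ru_n$, $k\to RkR^{-1}$ for all
$R\in SO(2N)$. For a finite lattice, the {\em reduced phase space} is the
quotient of the dense open set on which this action is free. We write
$a\wedge b=ab^T-ba^T$. The following four statements are proved below.

\begin{trivlist}
\item {\bf (I) No local structure.} For $N\ge2$, the symmetric system on the
infinite lattice has no local Hamiltonian structure, in the sense of section
\ref{s:local}.

\item {\bf (II) Hamiltonian structure.} On each of the three lattices the
observables carry a Poisson bracket such that $\dot F=\{F,H\}$, where
$H=\frac12\sum_n\log\rho_n$. On the infinite lattice and with fixed ends it is
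\begin{equation}
 \{F,G\}=\sum_n\Big[\big(\rho_nF_n+2m_n^Fu_n\big)\cdot
   \big(\rho_{n+1}G_{n+1}-2m_n^Gu_{n+1}\big)-(F\leftrightarrow G)\Big],
 \label{explicit}
\end{equation}
where $F_n=\partial F/\partial u_n$ and $m_n^F=\sum_{j\le n}u_j\wedge F_j$.

\item {\bf (III) Liouville integrability.} Both finite lattices are completely
integrable on the reduced phase space. Its dimension, the generic rank of the
bracket, and the number of independent conserved quantities in involution
($H$ and the Casimir functions included) are
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & dimension & rank & conserved quantities\\ \hline
fixed ends & $N(2L-2N+1)$ & $2N(L-N)$ & $N(L-N+1)$\\
ring & $2NL$ & $2N(L-1)$ & $N(L+1)$\\ \hline
\end{tabular}
\end{center}

\item {\bf (IV) Quasi-periodicity.} With fixed ends, the solution $\bq_n(t)$ is
quasi-periodic in $t$ for Lebesgue almost every initial condition. The same
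holds on the ring for each fixed $k$, provided that $L\ge2N+2$ or that $k$ has
distinct eigenvalues. In particular it holds for the periodic lattice with
$L\ge2N+2$.
\end{trivlist}

Statement (IV) concerns the vectors $\bq_n$ themselves and not only the
observables. It covers twists, such as the periodic one, that have measure zero
in the phase space of (III).

Several of our tools are borrowed. The bracket is built in the manner of Fock
and Rosly \cite{FR} and of quasi-Poisson fusion \cite{AKM}. With fixed ends it
is, in suitable variables, the bracket of Dubrovin and Ugaglia on Stokes
matrices \cite{Ug}. Its nonlocal terms resemble those known for the continuous
vector mKdV equation \cite{SW}. The fixed ends are handled by Sklyanin's
double-row construction \cite{Sk}, and (I) uses a resonance argument of the
type introduced by Zakharov and Schulman \cite{ZS}. For special twists we
follow the strategy used for closed polygons under the pentagram map
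\cite{OST}.

\section{The Symmetric System as a Real Vector Lattice}

We first recall the operator pair of \eqref{real} in a convenient form. We
then show that the Hamiltonian formalism of IDNLS cannot be carried over to
it.

\subsection{Linear Operator Pair}

Orthogonal operator pairs for \eqref{real} are due to Adler and Postnikov
\cite{AP}; the form used here is suggested by the geometry of discrete curves
\cite{DS}. Adjoin to $V$ two orthonormal vectors $\bff$ and $\be$. Let
$\fg_0\subset\fg_1\subset\fg_2$ be the skew matrices on $V$, on
$V\oplus\mathbb{R}\bff$ and on $V\oplus\mathbb{R}\bff\oplus\mathbb{R}\be$, with
the inner product $\langle A,B\rangle=-\frac12\tr AB$. Note that
$\langle A,a\wedge b\rangle=a\cdot Ab$. Define the rotations
\begin{equation*}
 C(u)=(\Id+U)(\Id-U)^{-1},\qquad D=D(\theta)=\exp(\theta\,\bff\wedge\be),
\end{equation*}
where $U=u\wedge\bff$. We abbreviate $c=\cos\theta$, $s=\sin\theta$ and
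$C_n=C(u_n)$. Then
\begin{equation*}
 D\bff=c\,\bff-s\,\be,\qquad C(\bff-u)=\bff+u,\qquad
 C\bff=\frac{(1-|u|^2)\bff+2u}{1+|u|^2}.
\end{equation*}

The following rule is used repeatedly. For $v,w\in V$ and
$\alpha,\beta\in\fg_0$, the matrix
\begin{subequations}\label{rule}
\begin{equation}
 \delta C=C\,(v\wedge\bff+\alpha)-(w\wedge\bff+\beta)\,C
\end{equation}
is the variation of $C(u)$ caused by some $\delta u$ if, and only if,
\begin{equation}
 \alpha-\beta=u\wedge(v+w), \label{rule:b}
\end{equation}
and in that case
\begin{equation}
 2\,\delta u=(\Id+uu^T)(v-w)-(\alpha+\beta)u. \label{rule:c}
\end{equation}
\end{subequations}
To see this, multiply on both sides by $\Id-U$. A variation of $u$ gives
$2\,\delta u\wedge\bff$, while $CA-BC$ gives $A-B+[U,A+B]-U(A-B)U$. The two
are compared by means of $[U,v\wedge\bff]=-u\wedge v$,
$[U,\alpha]=-(\alpha u)\wedge\bff$, $U(v\wedge\bff)U=-(u\cdot v)U$ and
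$U\alpha U=0$.

By \eqref{rule}, eq. \eqref{real} is equivalent to
\begin{equation}
 \dot C_n=2C_n(U_{n+1}+u_n\wedge u_{n+1})-2(U_{n-1}+u_{n-1}\wedge u_n)C_n .
 \label{Cdot}
\end{equation}
This is the compatibility condition
\begin{equation}
 \dot S_n=S_nT_n-T_{n-1}S_n,\qquad S_n=DC_n,\quad
 T_n=2(u_n-\bff)\wedge(u_{n+1}+D\bff). \label{pair}
\end{equation}
Indeed, $T_n$ and $D^{-1}T_{n-1}D$ differ from the two coefficients in
\eqref{Cdot} by $2cU_n+2s(\bff\mp u_n)\wedge\be$, and these two differences are
intertwined by $C_n$.

A solution with fixed ends extends to a solution on the whole lattice by
\begin{equation}
 u_{-n}=-(-1)^nu_n,\qquad u_{n+2L+2}=(-1)^{L+1}u_n . \label{reflect}
\end{equation}

\subsection{Nonexistence of a Local Bracket}\label{s:local}

By a {\em local Hamiltonian structure} we mean a Poisson bracket and a
Hamiltonian $\sum_n\mathcal{H}_n$ that generate \eqref{sym} and have the
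following properties for some $r$. The brackets between the real components of
$\bq_n$ and $\bq_m$ vanish for $|n-m|>r$. The remaining ones, and
$\mathcal{H}_n$, are smooth functions of $\bq_{n-r},\dots,\bq_{n+r}$ near zero.
Finally, the bracket and the Hamiltonian are invariant under the shift in $n$
and under $\bq_n\to e^{i\alpha}\bq_n$. IDNLS has such a structure.

Suppose that one exists for some $N\ge2$. In the variables $u_n$ it gives a
shift-invariant Poisson tensor $P(u)$ of finite range, which is preserved by
the vector field $Q$ of \eqref{real}. We show that $P(0)=0$. This is a
contradiction: phase invariance makes the gradient of the Hamiltonian vanish at
zero, so the equation of motion would have no linear term.

Let $J\in\fg_0$ have rank two. The function $\sum_nu_n\cdot Ju_{n+1}$ has
gradient $J(u_{n+1}-u_{n-1})$, so it is conserved. Its Hamiltonian vector field
$Y$ therefore commutes with $Q$. The linear part of $Y$ multiplies a wave $z^n$
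by the matrix
\begin{equation*}
 A(z)=\omega(z)P_0(z)J,\qquad \omega(z)=z-1/z,
\end{equation*}
where $P_0(z)$ is the symbol of $P(0)$. With subscripts denoting degree, the
cubic terms of $[Q,Y]=0$ read $[Q_1,Y_3]+[Q_3,Y_1]=0$. This identity has finite
range, so we may polarize it and evaluate it on the complex waves $aw^n$,
$bw^{-n}$ and $dz^n$. The first commutator drops out because
$\omega(w)+\omega(1/w)=0$. On these waves $Q_3$ is a constant multiple of
$z^nB(a,b)d$, where
\begin{equation*}
 B(a,b)=\omega(z)(a\cdot b)\Id+\omega(w)\,a\wedge b .
\end{equation*}
Hence
\begin{equation*}
 [A(z),B(a,b)]=B(A(w)a,b)+B(a,A(1/w)b).
\end{equation*}
Taking the trace shows that the multiples of $\Id$ on the right cancel.
Therefore $[A(z),a\wedge b]$ is independent of $z$, and it vanishes because
$A(1)=0$. For $N\ge2$ only scalar matrices commute with all of $\fg_0$. Since
$J$ is singular, so is $A(z)$, and thus $A(z)=0$. As $J$ was arbitrary,
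$P_0=0$. This proves (I).

\section{Hamiltonian Structure}

In view of (I), we look for a bracket on the observables only. It is simplest
in variables with a local gauge symmetry.

\subsection{General Formula for the Bracket}

Attach to each site a rotation $g_n$ of $V\oplus\mathbb{R}\bff$ with
$\bff\cdot g_n\bff\ne-1$, and introduce the gauge transformations
\begin{equation*}
 g_n\to R_{n-1}g_nR_n^{-1},\qquad R_n\in SO(V).
\end{equation*}
With fixed ends these involve $R_0,\dots,R_L$. On the ring, $g_n$ and $R_n$ have
period $L$. Each $g_n$ is uniquely of the form $C(u)R$ with $R\in SO(V)$. A
gauge transformation therefore brings every $g_n$ to the form $C_n$, except
that on the ring $g_L=C_Lk$. Only a constant rotation remains free, so the
observables are exactly the gauge-invariant functions of the $g_n$. On the ring
the non-periodic gauge $R_n=k^{\lfloor n/L\rfloor}$ gives $g_n=C_n$ for all
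$n$, with $u_{n+L}=ku_n$. We use this gauge in local computations.

Define $\nabla_n^\pm F\in\fg_1$ by
\begin{equation*}
 \delta F=\langle\nabla_n^+F,g_n^{-1}\delta g_n\rangle
   =\langle\nabla_n^-F,\delta g_n\,g_n^{-1}\rangle,
\end{equation*}
so that $\nabla_n^-F=g_n(\nabla_n^+F)g_n^{-1}$. With fixed ends we put
$\nabla_0^+F=\nabla^-_{L+1}F=0$. Gauge invariance says that $\nabla_n^+F$ and
$\nabla_{n+1}^-F$ have the same $\fg_0$-component, that is,
\begin{equation}
 \nabla_n^+F-\nabla_{n+1}^-F\in V\wedge\bff. \label{gauge}
\end{equation}
The bracket is
\begin{equation}
 \{F,G\}=4\sum_n\Big(\langle\nabla_n^+F,\nabla_{n+1}^-G\rangle
   -\langle\nabla_n^+G,\nabla_{n+1}^-F\rangle\Big). \label{bracket}
\end{equation}
It is again an observable, because $\nabla_n^+$ and $\nabla^-_{n+1}$ are both
conjugated by $R_n$ under a gauge transformation.

To verify the Jacobi identity, let $\partial_i$ run over the vector fields
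$F\mapsto\langle\nabla_n^\pm F,\xi\rangle$, with $\xi$ in an orthonormal basis
of $\fg_1$. The bracket is $\sum\pi^{ij}\partial_iF\,\partial_jG$ with constant
antisymmetric $\pi^{ij}$. Hence
\begin{equation*}
 \sum_{\rm cyc}\{\{F,G\},K\}=\sum_{\rm cyc}\sum_{i,j,l,m}
  \pi^{ij}\pi^{lm}\,([\partial_l,\partial_i]F)\,\partial_jG\,\partial_mK .
\end{equation*}
The fields belonging to $\nabla_n^+$ obey the commutation relations of $\fg_1$,
those belonging to $\nabla_n^-$ obey them with the opposite sign, and all other
commutators vanish. Write $\Phi(\nabla)=\langle\nabla F,[\nabla G,\nabla
K]\rangle$. The right side is then $16$ times the sum over $n$ of the mixed
terms in $-\Phi(\nabla_n^+-\nabla_{n+1}^-)$, namely
\begin{equation*}
 16\sum_n\Big(\Phi(\nabla_n^+)-\Phi(\nabla_{n+1}^-)
     -\Phi(\nabla_n^+-\nabla_{n+1}^-)\Big).
\end{equation*}
The first two terms telescope to zero, since
$\Phi(\nabla_n^+)=\Phi(\nabla_n^-)$. The third vanishes by \eqref{gauge}, since
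the commutator of two elements of $V\wedge\bff$ lies in $\fg_0$.

With fixed ends, the unit vectors
\begin{equation}
 f_n=g_1\cdots g_n\bff,\qquad n=0,\dots,L, \label{spins}
\end{equation}
provide the link with \cite{Ug} mentioned in the introduction: the entries of
the Stokes matrix are $2f_i\cdot f_j$. We do not use this fact.

\subsection{The Equation of Motion}

By \eqref{bracket}, the Hamiltonian vector field of $G$ is
\begin{equation}
 \delta g_n=4\big(g_n\nabla_{n+1}^-G-(\nabla_{n-1}^+G)\,g_n\big). \label{field}
\end{equation}
The gauge directions are $g_n\xi_n-\xi_{n-1}g_n$ with $\xi_n\in\fg_0$. Thus, in
\eqref{field}, the common $\fg_0$-component of $\nabla_n^+G$ and
$\nabla_{n+1}^-G$ may be replaced by any element of $\fg_0$.

Now $H=-\frac12\sum_n\log\frac12(1+\bff\cdot g_n\bff)$, and at $g_n=C_n$ this
gives $\nabla_n^\pm H=\frac12U_n$. If the free component is chosen to be
$\frac12u_n\wedge u_{n+1}$, then \eqref{field} is exactly \eqref{Cdot}. Hence
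$\dot F=\{F,H\}$.

To obtain \eqref{explicit}, write $\nabla_n^+F=p_n^+\wedge\bff+m_n$ and
$\nabla_n^-F=p_n^-\wedge\bff+m_{n-1}$ with $m_n\in\fg_0$. For each variation
\eqref{rule} at site $n$,
\begin{equation*}
 F_n\cdot\delta u=p_n^+\cdot v+\langle m_n,\alpha\rangle
    -p_n^-\cdot w-\langle m_{n-1},\beta\rangle .
\end{equation*}
The choices $v=w=0$, then $w=0$, $\beta=0$, and then $v=0$, $\alpha=0$ give
\begin{equation*}
 m_n-m_{n-1}=u_n\wedge F_n,\quad 2p_n^+=\rho_nF_n+2m_nu_n,\quad
 2p_n^-=\rho_nF_n-2m_{n-1}u_n .
\end{equation*}
On the infinite lattice and with fixed ends, $m_n$ vanishes to the left of the
sites on which $F$ depends, so $m_n=m_n^F$. Substitution in \eqref{bracket}
gives \eqref{explicit}. This proves (II).

\section{Conserved Quantities}

Let $M(\theta)=Dg_1Dg_2\cdots Dg_LD$. The monodromy matrix is
\begin{equation*}
 \cM(\theta)=Dg_1\cdots Dg_L\quad\text{(ring)},\qquad
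 \cM(\theta)=M(\theta)M(\pi-\theta)^{-1}\quad\text{(fixed ends)}.
\end{equation*}
By the {\em conserved quantities} we mean the observables $\tr\cM(\theta)^j$,
for real $\theta$ and $j\ge1$, and functions of them. The Hamiltonian is one of
these. Indeed, the coefficient of $e^{i\theta}$ in $D$ is the orthogonal
projection $\Pi$ onto $\be-i\bff$, and $\Pi g_n^{\pm1}\Pi=\Pi/\rho_n$. The
highest Fourier coefficient of $\tr\cM$ is therefore $e^{-2H}$ on the ring and
$(-1)^{L+1}e^{-4H}$ with fixed ends.

\subsection{Involution}\label{s:inv}

We show that any two of these quantities have zero bracket; in particular, they
are conserved. Let $G=\tr\cM(\theta)^j$. Then
$\delta G=\langle X_0,\delta\cM\,\cM^{-1}\rangle$, where
$X_0=j(\cM^{-j}-\cM^j)$ commutes with $\cM$. Transport $X_0$ along the lattice
by
\begin{equation}
 \tilde X_n=D^{-1}X_nD,\qquad \tilde X_{n-1}g_n=g_nX_n, \label{transport}
\end{equation}
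and write
\begin{equation*}
 X_n=m_n+a_n\wedge\bff+b_n\wedge\be+\gamma_n\,\bff\wedge\be,
\end{equation*}
where $m_n\in\fg_0$ and $a_n,b_n\in V$. The matrix $\tilde X_n$ has the same
$m_n$ and $\gamma_n$, while
\begin{equation}
 \tilde a_n=ca_n-sb_n,\qquad \tilde b_n=sa_n+cb_n. \label{tilde}
\end{equation}

On the ring, $X_n$ is periodic and $\nabla_n^+G=X_n^\circ$,
$\nabla_{n+1}^-G=\tilde X_n^\circ$, where $\circ$ denotes the orthogonal
projection onto $\fg_1$. Let primes refer to a second conserved quantity $G'$,
with angle $\theta'$. The $n$-th term of $\frac14\{G,G'\}$ is
$a_n\cdot\tilde a_n'-a_n'\cdot\tilde a_n$. Expanding with \eqref{tilde} gives
\begin{equation}
 (c-c')(a_n\cdot\tilde a_n'-a_n'\cdot\tilde a_n)
  =(1-cc')(\tilde\phi_n-\phi_n)+ss'(\tilde\psi_n-\psi_n), \label{telescope}
\end{equation}
where $\phi_n=\langle X_n^\circ,X_n'^\circ\rangle$ and
$\psi_n=X_n\be\cdot X_n'\be$, and $\tilde\phi_n$, $\tilde\psi_n$ are formed in
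the same way from $\tilde X_n$, $\tilde X_n'$. Since $g_{n+1}$ fixes $\be$, we
have $\tilde\phi_n=\phi_{n+1}$ and $\tilde\psi_n=\psi_{n+1}$. The sum over the
ring therefore vanishes.

With fixed ends, let $\hat X_n$ be the solution of \eqref{transport} with angle
$\pi-\theta$ and $\hat X_0=X_0$. Because $X_0$ commutes with $\cM$, the two
solutions also agree at the other end, $\tilde X_L=\tilde{\hat X}_L$. For
$0\le n\le L$,
\begin{equation*}
 \nabla_n^+G=(X_n-\hat X_n)^\circ,\qquad
 \nabla_{n+1}^-G=(\tilde X_n-\tilde{\hat X}_n)^\circ .
\end{equation*}
The bracket is thus a combination of four sums of the type \eqref{telescope},
all with the same boundary values $\phi_0,\psi_0,\tilde\phi_L,\tilde\psi_L$.
The coefficients $(1-cc')/(c-c')$ and $ss'/(c-c')$ change sign under
$(c,c')\to(-c,-c')$, so the four sums cancel in pairs. In both cases the
excluded values $c'=\pm c$ follow by continuity.

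\subsection{The Small-Amplitude Limit}\label{s:small}

Independence is established by an expansion about $u=0$. From here on we
assume, on the ring, that $L\ge2N+2$ or that $k$ has distinct eigenvalues.

On the ring, parametrize the configurations by
\begin{equation*}
 u_n=\epsilon\,v_n+\epsilon^2v_n^0,\qquad v_n=\sum_{0<p<\pi}v_n^p,\qquad
 v_n^0=x_0+(-1)^nx_\pi,
\end{equation*}
where $v_n^p=x_p\cos np+y_p\sin np$ and each term satisfies the boundary
condition. That is, $x_p-iy_p$ lies in the eigenspace of $k$ with eigenvalue
$e^{ipL}$, and likewise for $x_0$ and $x_\pi$. Only finitely many $p$ occur.
Put $\zeta=\cos\theta$, suppose that $\zeta\ne\cos p$ for those with
$0<p<\pi$, and let
\begin{equation*}
 Y_n=\sum_{0<p<\pi}
 \frac{(v_{n+1}^p-\zeta v_n^p)\wedge\bff+s\,v_n^p\wedge\be}{\zeta-\cos p}.
\end{equation*}
Then $Y_{n+L}=kY_nk^{-1}$. Moreover, \eqref{tilde} and
$v^p_{n+1}+v^p_{n-1}=2\cos p\;v_n^p$ give
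$D^{-1}Y_{n-1}D=Y_n+2v_n\wedge\bff$. Since $C(u)=\exp(2U+O(|u|^3))$, it follows
that
\begin{equation*}
 e^{-\epsilon Y_{n-1}}S_ne^{\epsilon Y_n}
  =D\exp\Big(\epsilon^2[v_n\wedge\bff,Y_n]+2\epsilon^2v_n^0\wedge\bff
   +O(\epsilon^3)\Big).
\end{equation*}
The commutator is evaluated by
$[v\wedge\bff,a\wedge\bff+b\wedge\be]=-v\wedge a-(v\cdot b)\,\bff\wedge\be$, and
it commutes with $D$. Hence $\cM=S_1\cdots S_Lk$ is conjugate to
\begin{equation*}
 \exp\big(\epsilon^2Z+O(\epsilon^3)\big)D^Lk,\qquad
 Z=\sum_{n=1}^L\Big([v_n\wedge\bff,Y_n]+2v_n^0\wedge D^n\bff\Big).
\end{equation*}

To leading order the spectrum depends only on the part $\bar Z$ of $Z$ that is
block diagonal with respect to the eigenspaces of $D^Lk$. This part is the mean
of the conjugates of $Z$ by the powers of $D^Lk$. Such a conjugation shifts $n$
by a multiple of $L$, so $\bar Z/L$ is the mean of the summand over all
integers $n$. Using $v_n^p\wedge v_{n+1}^p=\sin p\;x_p\wedge y_p$, we find for
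$0\le\theta\le\pi$
\begin{equation}
 \bar Z/L=-\cL(\zeta)-\tfrac12s\,\cE(\zeta)\,\bff\wedge\be
   +2\delta_{\theta,0}\,x_0\wedge\bff+2\delta_{\theta,\pi}\,x_\pi\wedge\bff,
 \label{Zbar}
\end{equation}
where $\delta$ is the Kronecker symbol and
\begin{equation*}
 \cL(\zeta)=\sum_{0<p<\pi}\frac{\sin p\;x_p\wedge y_p}{\zeta-\cos p},\qquad
 \cE(\zeta)=\sum_{0<p<\pi}\frac{|x_p|^2+|y_p|^2}{\zeta-\cos p}.
\end{equation*}

Let $\mu$ be an eigenvalue of $D^Lk$, and let $\Pi_\epsilon$ be the spectral
projection of $\cM$ for the eigenvalues near $\mu$. The functions
$\epsilon^{-2j}\tr\Pi_\epsilon(\cM/\mu-\Id)^j$ are conserved quantities. They
are analytic in $\epsilon$ and the amplitudes, and at $\epsilon=0$ they equal
the trace of the $j$-th power of the corresponding block of $\bar Z$. We call
the spectral invariants of these blocks the {\em limit functions}. Independence
of differentials is an open condition, so there are at least as many
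independent conserved quantities as there are independent limit functions.

For generic $\theta$ the limit functions give $\cE(\zeta)$ and the
characteristic polynomial of $\cL(\zeta)$ on each eigenspace of $k$. These are
rational in $\zeta$ with fixed denominators. Their Laurent coefficients at any
point are therefore linear combinations of limit functions.

The case of fixed ends reduces to that of the ring. Let $E=D(\pi)$, so that
$C(u)E=EC(-u)$. Moving the factors $E$ to the left gives, with the extension
\eqref{reflect},
\begin{equation*}
 M(\pi-\theta)^{-1}M(\theta)=E^{L+1}S_{-L}\cdots S_{L+1}.
\end{equation*}
Thus $(-1)^{L+1}\cM$ is conjugate to the monodromy matrix of the ring of $2L+2$
sites with twist $(-1)^{L+1}$, and \eqref{Zbar} applies with $2L+2$ in place of
$L$. The reflection in \eqref{reflect} says that $x_{\pi-p}=-x_p$ and
$y_{\pi-p}=-y_p$. The free variables are the $\lfloor L/2\rfloor$ pairs
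$x_p,y_p\in V$ with $0<p<\pi/2$ and, if $L$ is odd, the vector $x_0$.

In both cases, each free pair enters $\cL$ as $\varphi_p(\zeta)\,x_p\wedge
y_p$. Here $\varphi_p$ has a simple pole at $\cos p$, and it is finite and
nonzero at $\pm1$ and at the points $\cos p'$ of the other free pairs.

\subsection{Number of Independent Conserved Quantities}\label{s:count}

Let $\Gamma$ be the group of rotations that preserve the boundary conditions.
It is $SO(2N)$ for fixed ends and the centralizer of $k$ on the ring. Put
\begin{equation}
 \cN=NL-\tfrac12(\dim\Gamma-N). \label{N}
\end{equation}
We show that at a generic $u\in V^L$ the differentials of the conserved
quantities with respect to $u$ span at least $\cN$ dimensions. On the ring,
their differentials with respect to $(u,k)$ at the same point span at least
$\cN+N$ dimensions. Here {\em generic} means outside the zero set of a nonzero
analytic function. The matrix $\cL$ is the Lax matrix of a Gaudin model
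(cf.\ \cite{AHP}), but we count its invariants directly.

Split $V$ into the real invariant subspaces $W$ that belong to the pairs
$\mu,\mu^*$ of eigenvalues of $k$; for fixed ends $W=V$. Each has even
dimension $2\nu$. Different subspaces involve different amplitudes, so their
counts add. We need one observation about a combination of $j$ of the matrices
$x_p\wedge y_p$ on $W$, with nonzero coefficients. Generically it has rank
$2\min(j,\nu)$ and its nonzero eigenvalues are distinct, as is seen by placing
the pairs in mutually orthogonal planes.

We introduce the free pairs one at a time. Let $\cL'$ be the contribution of
the first $j-1$ of them, taken to be generic. Let $x,y$ be the $j$-th pair,
with wave number $p$, and put
\begin{equation*}
 B=\cL'(\cos p),\qquad \cR=(\lambda-B)^{-1}.
\end{equation*}
Scale $x,y$ by a factor that tends to zero. The invariants of $\cL$ and $\cE$
tend to those formed from the first $j-1$ pairs. Their polar coefficients at
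$\zeta=\cos p$, suitably rescaled, tend to new functions. The limiting Jacobian
is block triangular, so the count increases by at least the number of new
functions that are independent in $x,y$.

\begin{trivlist}
\item (i) {\em Non-real $\mu$.} There are $L$ pairs, and $\Gamma$ acts on $W$ as
$U(\nu)$. On the $\mu$-eigenspace, $x\wedge y=\pm\frac i2ww^H$, where
$w=x\mp iy$ is an arbitrary vector of that eigenspace. The residue of the
characteristic polynomial gives $w^H\cR w$. This determines the squared norms
of the components of $w$ in the $\min(j,\nu)$ eigenspaces of $B$. The total is
\begin{equation*}
 \sum_{j=1}^L\min(j,\nu)=\nu L-\tfrac12(\nu^2-\nu).
\end{equation*}

\item (ii) {\em Real $\mu$, or fixed ends.} Now $\Gamma$ has dimension
$\nu(2\nu-1)$ on $W$. There are $\ell$ pairs of arbitrary vectors of $W$, and
$L-2\ell$ free vectors among $x_0,x_\pi$. Our assumptions give $\ell\ge\nu$ on
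the ring and $\ell\ge\nu-1$ with fixed ends. We have
\begin{equation*}
 \det(\lambda-B-\varphi\,x\wedge y)
   =\det(\lambda-B)\,(1+\varphi\Delta_1+\varphi^2\Delta_2),
\end{equation*}
where
\begin{equation*}
 \Delta_1=x\cdot\cR y-y\cdot\cR x,\qquad
 \Delta_2=(x\cdot\cR x)(y\cdot\cR y)-(x\cdot\cR y)(y\cdot\cR x).
\end{equation*}
The simple and double poles give $\Delta_1$ and $\Delta_2$, and the residue of
$\cE$ gives $|x|^2+|y|^2$.

Let $r=\min(j,\nu)$. Choose $r$ orthogonal invariant planes of $B$, on which
$B^2=-\beta_a^2$ with distinct $\beta_a^2$; one of these may be zero. In the
$a$-th plane let $x$ and $y$ have components $\sqrt{\xi_a}$ and
$\sqrt{\xi_a'}$ along two fixed orthogonal directions. The symmetric part of
$\cR$ is $\lambda(\lambda^2-B^2)^{-1}$, so
\begin{equation*}
 \Delta_2-\tfrac14\Delta_1^2
  =\lambda^2\sum_a\frac{\xi_a}{\lambda^2+\beta_a^2}
     \sum_a\frac{\xi_a'}{\lambda^2+\beta_a^2}
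  =\frac{\lambda^2\,\pi_1(\lambda^2)\,\pi_2(\lambda^2)}
     {\prod_a(\lambda^2+\beta_a^2)^2}.
\end{equation*}
The polynomials $\pi_1,\pi_2$ have degree $r-1$, range over an open set, and
have leading coefficients $|x|^2$ and $|y|^2$. When they are coprime, the
kernel of the differential of the product $\pi_1\pi_2$ is spanned by
$(\pi_1,-\pi_2)$. In this direction $|x|^2+|y|^2$ has derivative
$|x|^2-|y|^2$, which is generically nonzero. We thus gain $2r$ functions.

It remains to introduce $x_0$ and $x_\pi$, which enter \eqref{Zbar} only at
$\theta=0$ and $\theta=\pi$. With $B=-\cL(1)$, the block
$B+2x_0\wedge\bff$ on $W\oplus\mathbb{R}\bff$ has characteristic polynomial
$\det(\lambda-B)\,(\lambda+4x_0\cdot\cR x_0)$. As $\ell\ge\nu-1$, this
determines the squared norms of the components of $x_0$ in the $\nu$ invariant
planes of $B$. The same holds for $x_\pi$ when it is free. The total is
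\begin{equation*}
 \sum_{j=1}^\ell2\min(j,\nu)+(L-2\ell)\nu
   =\nu L-\tfrac12\big(\nu(2\nu-1)-\nu\big).
\end{equation*}
\end{trivlist}

Adding the totals over the subspaces $W$ gives \eqref{N}.

For the second assertion, replace $k$ in $\cM$ by $k\exp(\epsilon^2L\kappa)$,
where $\kappa\in\fg_0$ commutes with $k$, and keep $u_1,\dots,u_L$ unchanged.
This adds $\kappa$ to \eqref{Zbar}. On each eigenspace of $k$, at $\kappa=0$,
\begin{equation*}
 \lim_{\zeta\to\infty}\zeta^{j-1}\,d\tr(\kappa-\cL(\zeta))^j
   =j\tr\big((-\cL_\infty)^{j-1}d\kappa\big),\qquad
 \cL_\infty=\sum_p\sin p\;x_p\wedge y_p .
\end{equation*}
These forms lie in the span of the differentials of the limit functions. Each
$W$ carries at least $\nu$ pairs, so $\cL_\infty$ generically has distinct
eigenvalues on $W$. The forms therefore span $\nu$ dimensions for each $W$, and
$N$ in all. They involve $d\kappa$ alone, so they are independent of the $\cN$
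differentials already found.

\subsection{Rank of the Bracket}\label{s:rank}

We show next that, at a generic $u$, the kernel of the bracket on the reduced
phase space has dimension at most $N$ with fixed ends and at most $2N$ on the
ring.

Let $dG$ lie in the kernel, and put $P_n^\pm=\nabla_n^\pm G$. Then
\eqref{field} is a gauge direction, so there are $\xi_n\in\fg_0$ with
\begin{equation*}
 g_n(P_{n+1}^-+\xi_n)=(P_{n-1}^++\xi_{n-1})g_n .
\end{equation*}
Define
\begin{equation*}
 X_n^\pm=P_{n+1}^-+\xi_n\pm P_n^+,\qquad
 \tilde X_n^\pm=P_n^++\xi_n\pm P_{n+1}^- .
\end{equation*}
Then $\tilde X^\pm_{n-1}g_n=g_nX_n^\pm$ and $\tilde X_n^+=X_n^+$, while
\eqref{gauge} gives $\tilde X_n^-=E^{-1}X_n^-E$. Thus $X^+$ and $X^-$ are
$\fg_1$-valued solutions of \eqref{transport} with $\theta=0$ and $\theta=\pi$,
and they determine $dG$ linearly. On the ring, periodicity shows that $X_0^+$
commutes with $\cM(0)$ and $X_0^-$ with $\cM(\pi)$. With fixed ends,
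$X_0^+=X_0^-$ and $\tilde X_L^+=\tilde X_L^-$, so the single matrix $X_0^+$
commutes with $\cM(0)$.

An orthogonal matrix on $V\oplus\mathbb{R}\bff$ with distinct eigenvalues has
an $N$-dimensional centralizer in $\fg_1$. It therefore suffices to find one
configuration for which the restrictions of these monodromy matrices have
distinct eigenvalues. On the ring this follows from \eqref{Zbar} with
$x_0=x_\pi=0$, because $\cL(\pm1)$ generically has distinct nonzero eigenvalues
on each $W$. With fixed ends, the restriction of $\cM(0)$ is the product of the
$L+1$ reflections along the vectors \eqref{spins}. Up to a common rotation,
these vectors fill a dense open set of all $(L+1)$-tuples of unit vectors. A
rotation of $\mathbb{R}^{2N+1}$ is a product of $2N$ reflections, and its
negative is a product of $2N+1$. Since $L+1\ge2N$ and pairs of equal
reflections may be inserted, distinct eigenvalues do occur.

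We can now prove (III). With fixed ends, $SO(2N)$ acts freely at generic $u$,
so the reduced space has dimension $d=N(2L-2N+1)$. The rank is at least
$d-N=2N(L-N)$, and there are at least $\cN=N(L-N+1)$ independent conserved
quantities. On the ring $d=2NL$. Taking $k$ with distinct eigenvalues, so that
$\dim\Gamma=N$, we find that the rank is at least $2N(L-1)$ and that there are
at least $\cN+N=N(L+1)$ independent conserved quantities. Independent functions
in involution can number at most $d-\frac12\,\text{rank}$. In both cases the
two lower bounds attain this limit. Hence they are equalities and the family is
complete.

\section{Quasi-Periodic Motion}

Statement (IV) does not follow from (III) and Liouville's theorem, which
controls only the observables, and only for almost every twist. We prove it by
lifting the Hamiltonian vector fields to symmetries of \eqref{real}.

\subsection{Symmetries}

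Let $G$ and $X_n$ be as in section \ref{s:inv}, in the gauge $g_n=C_n$, and put
$\eta_n=b_n+\gamma_nu_n$. We show that the vector field
\begin{equation}
 \delta u_n=-4s\,\eta_n,\ \ \delta k=0\quad\text{(ring)},\qquad
 \delta u_n=-4s\,(\eta_n-\hat\eta_n)\quad\text{(fixed ends)} \label{lift}
\end{equation}
represents the Hamiltonian vector field of $G$ and commutes with the flow. Here
$\hat\eta_n$ is formed from $\hat X_n$.

By \eqref{transport}, $(\Id-U_n)\tilde X_{n-1}\be=(\Id+U_n)X_n\be$. The
components of this equation give
\begin{subequations}\label{rel}
\begin{gather}
 \eta_n=b_n+\gamma_nu_n=\tilde b_{n-1}-\gamma_{n-1}u_n, \label{rel:a}\\
 \gamma_n-\gamma_{n-1}=u_n\cdot(b_n+\tilde b_{n-1})=2u_n\cdot\eta_n/\rho_n .
 \label{rel:b}
\end{gather}
Also $C_nX_n^\circ-\tilde X_{n-1}^\circ C_n=0$. Applying \eqref{rule} with
$\delta u=0$ and eliminating $m_{n-1}$, we get
\begin{equation}
 \rho_n(a_n+\tilde a_{n-1})=2\big(a_n+(u_n\cdot a_n)u_n-m_nu_n\big).
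 \label{rel:c}
\end{equation}
\end{subequations}

In \eqref{field}, choose the free $\fg_0$-component to be $c\,m_n$, and subtract
$4c\,(C_nX_n^\circ-\tilde X_{n-1}^\circ C_n)=0$. By \eqref{tilde}, the
contribution of $X_n$ becomes
\begin{equation*}
 \delta C_n=-4s\big(C_n(b_n\wedge\bff)+(\tilde b_{n-1}\wedge\bff)C_n\big).
\end{equation*}
Condition \eqref{rule:b} holds by \eqref{rel:a}, and
$(\Id+u_nu_n^T)(b_n+\tilde b_{n-1})=2\eta_n$ by (\ref{rel:a}--\ref{rel:b}).
Thus \eqref{rule:c} gives $\delta u_n=-4s\,\eta_n$. The contribution of
$\hat X_n$ is treated in the same way, which proves the first claim.

By \eqref{pair}, $\dot\cM=[\cM,T_0]$ on the ring. With fixed ends we use the
extension \eqref{reflect}. Then $T_0$ and $T_{L+1}$ depend on $\theta$ only
through $s$, so they are unchanged by $\theta\to\pi-\theta$, and again
$\dot\cM=[\cM,T_0]$. Hence $\dot X_n=[X_n,T_n]$ for $n=0$, and by \eqref{pair}
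for all $n$; the same holds for $\hat X_n$ with the angle $\pi-\theta$.
Applying this equation to $\be$ gives
\begin{align*}
 \dot b_n&=2s(a_n-m_nu_n)-2(u_{n+1}\cdot b_n+c\gamma_n)u_n
    +2(u_n\cdot b_n-\gamma_n)u_{n+1},\\
 \dot\gamma_n&=2(s\,u_n\cdot a_n+c\,u_n\cdot b_n+u_{n+1}\cdot b_n).
\end{align*}
From (\ref{rel:a}--\ref{rel:b}) we have
$2(u_n\cdot b_n-\gamma_n)=-\rho_n(\gamma_n+\gamma_{n-1})$ and
$b_n-\tilde b_{n-1}=-(\gamma_n+\gamma_{n-1})u_n$. Together with \eqref{rel:c}
these yield
\begin{align*}
 \dot\eta_n&=\rho_n\big(s(a_n+\tilde a_{n-1})+c(b_n-\tilde b_{n-1})
    -\gamma_{n-1}u_{n+1}-\gamma_nu_{n-1}\big)\\
  &=\rho_n\big(\tilde b_n-b_{n-1}-\gamma_{n-1}u_{n+1}-\gamma_nu_{n-1}\big)\\
  &=\rho_n(\eta_{n+1}-\eta_{n-1})+2(u_n\cdot\eta_n)(u_{n+1}-u_{n-1}),
\end{align*}
which is the linearization of \eqref{real}. The boundary conditions also hold.
On the ring $\eta_{n+L}=k\eta_n$. With fixed ends, $\eta_0=b_0$ and
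$\eta_{L+1}=\tilde b_L$ agree with $\hat\eta_0$ and $\hat\eta_{L+1}$. Therefore
\eqref{lift} commutes with the flow.

\subsection{Invariant Tori}

Fix the boundary conditions, including $k$. At a generic $u$ the action of
$SO(2N)$ is free. By sections \ref{s:count} and \ref{s:rank}, the Hamiltonian
vector fields of the conserved quantities span at least $\cN-N$ dimensions of
the reduced phase space there. On the ring this number arises as
$(\cN+N)-2N$. Choose $\cN-N$ such fields, lift them by \eqref{lift}, and adjoin
the generators of $\Gamma$. By \eqref{N} we obtain
\begin{equation*}
 \cN-N+\dim\Gamma=2NL-\cN
\end{equation*}
generically independent vector fields on $V^L$. They commute with the flow and
annihilate every conserved quantity. Choose also $\cN$ conserved quantities
that are generically independent on $V^L$. The open set on which both these
functions and these fields are independent has full measure and is invariant
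under the flow.

The divergence of \eqref{real} is $2\sum_nu_n\cdot(u_{n+1}-u_{n-1})=0$, and the
sets $H\le\text{const}$ are compact. By Poincar\'e's theorem almost every point
is recurrent. Take a recurrent point $u$ in the open set, and let $\mathcal{O}$
be the connected component through $u$ of the common level set of the $\cN$
functions within that set. It is an invariant submanifold of dimension
$2NL-\cN$, on which the chosen fields form a frame. The flow preserves this
frame, so it acts by isometries of the metric in which the frame is
orthonormal.

We now use two classical facts. The isometries of a connected Riemannian
manifold form a Lie group that acts smoothly and properly (see \cite{KN}). A
one-parameter subgroup of a Lie group either leaves every compact set as
$|\tau|\to\infty$ or has a torus as its closure. Recurrence and properness
exclude the first alternative. The solution is therefore a smooth function on a
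torus, evaluated along a linear flow. Thus $u_n$ is quasi-periodic, and so is
$\bq_n=h^{-1}i^ne^{2i\tau}u_n$. This proves (IV).

We have not described the exceptional solutions, nor treated rings with
$L<2N+2$ whose twist has a multiple eigenvalue. On the ring the bracket is
defined with $k$ as a variable, and we do not claim that it restricts to a
fixed twist. It would also be of interest to find explicit action--angle
variables, and to decide whether \eqref{explicit} extends to a global Poisson
bracket on functions that are not rotation invariant.

\end{document}
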